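\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\R}{R}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\Gamma}
\newcommand{\RR}{\mathbb R}
\newcommand{\vu}{{\vec u}}
\newcommand{\dd}{\mathsf d}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}}

\title[Vortex lines by calibration]{Vortex lines in the three-dimensional magnetic Ginzburg--Landau model: a proof by calibration}
\author{Claude}
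\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rom\'an, Sandier and Serfaty on minimizers of the three-dimensional Ginzburg--Landau functional near the first critical field. It states that vortex lines enter one at a time, gather around the solution $\ga_0$ of an isoflux problem, and minimize an explicit interaction energy after a horizontal blow-up. We subtract a gradient from the Meissner field so as to turn it into a strict calibration of $\ga_0$. A single inequality between vorticity and energy, applied to perturbations of this calibration, then bounds the number of lines, reduces the sharp lower bound to the flat planar functional, and gives compactness. No approximation of the vorticity by curves is needed.
\end{abstract}
\maketitle

\section{Introduction}

When the magnetic field applied to a type-II superconductor exceeds the first critical field $H_{c_1}$, it enters the sample along thin vortex lines. Rom\'an, Sandier and Serfaty \cite{RSS2} determined, within the three-dimensional Ginzburg--Landau model, the number and shape of these lines just above $H_{c_1}$, and the minimal energy up to $o(1)$. Their proof, the only one we know of, builds on the polyhedral approximation of the vorticity from \cite{Rom1} and on the vorticity bound of \cite{RSS1}. To these it adds a coercivity theory for curves which are not graphs, ball constructions on curved and weighted slices, and a detailed expansion of Biot--Savart fields.

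Our purpose is to prove the same theorem without these ingredients. Apart from an algebraic splitting of the energy, the only facts about vortices that we quote concern the planar functional with no magnetic field, weight or metric.

\subsection{The model and earlier work}
Let $\Omega\subset\RR^3$ be a smooth, bounded, simply connected domain. The energy of $\mathbf u:\Omega\to\mathbb C$ and $\mathbf A:\RR^3\to\RR^3$ is
\[
GL_\ep(\mathbf u,\mathbf A)=\frac12\int_\Omega|\nabla_{\mathbf A}\mathbf u|^2+\frac{(1-|\mathbf u|^2)^2}{2\ep^2}+\frac12\int_{\RR^3}|\curl\mathbf A-hH_{0,\mathrm{ex}}|^2 .
\]
Here $\nabla_{\mathbf A}=\nabla-i\mathbf A$, the field $H_{0,\mathrm{ex}}$ is fixed and divergence free, and $h=h_{\mathrm{ex}}$ is its intensity. One minimizes over all finite-energy pairs in $H^1(\Omega)\times H^1_{\mathrm{loc}}(\RR^3)$. Throughout, $\La=|\log\ep|$ and $D_t$ is the disc of radius $t$ centered at $0\in\RR^2$.

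In two dimensions, the interaction of vortices was identified by Bethuel, Brezis and H\'elein \cite{BBH} for the functional
\[
E_\ep(v,\mathcal O)=\int_{\mathcal O}e_\ep(v),\qquad e_\ep(v)=\frac12|\nabla v|^2+\frac{(1-|v|^2)^2}{4\ep^2}.
\]
They introduced the constant $\gamma=\lim_{R\to\infty}\gamma_R$, where $\pi\log R+\gamma_R$ is the minimum of $E_1(\cdot,D_R)$ with boundary value $x/|x|$. The ball construction \cite{Jer,San} and the Jacobian estimate \cite{JSo} gave lower bounds for arbitrary configurations. The successive critical fields of the planar magnetic model are computed in \cite[Chapter 12]{SS07}.

In three dimensions, the leading order of $H_{c_1}$ was studied for a ball in \cite{ABM} and obtained for general domains in \cite{BJOS}, then refined in \cite{Rom2,RSS1}. Contreras and Jerrard \cite{CJ} derived the interaction of nearly parallel lines in a cylinder without magnetic field. The theorem of \cite{RSS2} treats length, repulsion and magnetic confinement together.

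\subsection{Energy splitting}
Let $F_\ep$ be the functional $GL_\ep$ with $h=0$, and set
\[
j(u,A)=(iu,\nabla_Au),\qquad \mu(u,A)=\curl\bigl(j(u,A)+A\bigr).
\]
Let $C_T^{0,1}(\Omega)$ be the space of Lipschitz vector fields normal to $\partial\Omega$, and $\|\cdot\|_*$ the norm of its dual. Rom\'an \cite[Section 3]{Rom2} constructed the Meissner state $(e^{ih\phi_0},hA_0)$, of energy $h^2J_0$, and an associated field $B_0\in C^{0,1}_T(\Omega)$. For $(u,A)=(e^{-ih\phi_0}\mathbf u,\mathbf A-hA_0)$ he obtained, by expanding the squares,
\begin{equation}\label{split}
GL_\ep(\mathbf u,\mathbf A)=h^2J_0+F_\ep(u,A)-h\pr{\mu(u,A),B_0}+O\bigl(\ep h^2F_\ep(u,A)^{1/2}\bigr).
\end{equation}
We take $B_0$ to be $C^2$ near the curve $\ga_0$ below. At least this much regularity is used in the Taylor expansions of \cite{RSS2}.

\subsection{The isoflux problem and nondegeneracy}
The isoflux problem consists in maximizing $\R(\ga)=\pr{\ga,B_0}/|\ga|$ among normal $1$-currents supported in $\overline\Omega$ with boundary supported in $\partial\Omega$. Here $|\ga|$ is the mass. Let $\R_0$ be the maximum.

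As in \cite{RSS2}, we consider a maximizer $\ga_0$ which is a smooth simple curve of length $L$. It meets $\partial\Omega$ only at its two endpoints, orthogonally, and it extends outside $\overline\Omega$ to a smooth simple closed curve.

By \emph{tube coordinates} $(x,z)$ we mean an orientation-preserving smooth diffeomorphism of $\overline D_\delta\times[0,L]$ onto a neighborhood of $\ga_0$ in $\overline\Omega$ with three properties: the axis parametrizes $\ga_0$ by arclength, the end discs are sent into $\partial\Omega$, and the slices $\{z=\mathrm{const}\}$ cross $\ga_0$ orthogonally. The coordinates of \cite{RSS2} are of this kind. We write $g$ for the Euclidean metric in these coordinates and $g^\bullet$ for its value on the axis. If $\ga_\vu$ denotes the graph $z\mapsto(\vu(z),z)$, we set $Q(\vu)=-\frac{d^2}{dt^2}\R(\ga_{t\vu})|_{t=0}$.

\begin{condition}[Unique nondegenerate maximizer]\label{cond}
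The maximizers of $\R$ are the positive multiples of $\ga_0$, and $Q$ is positive definite on $H^1((0,L),\RR^2)$.
\end{condition}

This is the hypothesis of \cite{RSS2}. For $b\in(\RR^2)^N$, let $w(b)=-\pi\sum_{i\ne j}\log|b_i-b_j|$. The renormalized energy of $N$ graphs is
\[
W_N(\vu_1,\dots,\vu_N)=\pi LN\sum_{i=1}^NQ(\vu_i)-\pi\int_0^L\sum_{i\neq j}\log|\vu_i-\vu_j|_{g^\bullet}\,dz .
\]
Let $(j_\Omega,A_\Omega)$ be the solution, with $j_\Omega\in L^p(\Omega)$ for $p<2$ and $A_\Omega\in\dot H^1(\RR^3)$, of
\begin{equation}\label{london}
\curl(j+A)=2\pi\ga_0\ \text{ in }\Omega,\qquad -\Delta A=j\mathbf 1_\Omega,\quad \diver A=\diver(j\mathbf 1_\Omega)=0\ \text{ in }\RR^3
\end{equation}
(see Lemma \ref{farfield}). With $\dd=\operatorname{dist}(\cdot,\ga_0)$, set
\begin{equation}\label{comega}
C_\Omega=\frac12\int_{\RR^3}|\curl A_\Omega|^2+\lim_{t\to0}\Bigl(\frac12\int_{\Omega\cap\{\dd>t\}}|j_\Omega|^2+\pi L\log t\Bigr).
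\end{equation}

\subsection{Main theorem}
We work in the regime
\begin{equation}\label{regime}
h=\frac{\La}{2\R_0}+K\log\La,\qquad K=K_\ep\text{ bounded}.
\end{equation}
For $N\ge1$ define
\begin{align*}
\mathcal E_\ep(N)&=h^2J_0+\frac\pi2LN(N-1)\log\frac hN-2\pi K\R_0LN\log\La+\gamma LN+N^2C_\Omega,\\
H_N&=\frac1{2\R_0}\Bigl(\La+(N-1)\log\frac{\La}{2\R_0}+k_N\Bigr),\\
k_N&=(N-1)\log\frac1N+\frac{(N-1)(N-2)}2\log\frac{N-1}N\\
&\qquad+\frac{\min W_N-\min W_{N-1}+\gamma L+(2N-1)C_\Omega}{\pi L}.
\end{align*}
By convention $0\log0=0$, $\mathcal E_\ep(0)=h^2J_0$, $W_0=0$ and $H_0=-\infty$.

\begin{theorem}[Rom\'an--Sandier--Serfaty]\label{main}
Assume Condition \ref{cond} and \eqref{regime}, and let $(\mathbf u,\mathbf A)$ minimize $GL_\ep$. For every sequence $\ep\to0$ there are a subsequence and an integer $N\geq0$ such that the following holds.
\begin{enumerate}
\item[(i)] $\|\mu(u,A)-2\pi N\ga_0\|_*\to0$, and
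\begin{equation}\label{expansion}
GL_\ep(\mathbf u,\mathbf A)=\mathcal E_\ep(N)+\min W_N+o(1).
\end{equation}
\item[(ii)] If $N\ge1$, let $s=\sqrt{N/h}$, and let $\mu_\ep^*$ be the pull-back of $\mu(u,A)$ by $(y,z)\mapsto(sy,z)$ in any given tube coordinates. There is a minimizer $(\vu_1^*,\dots,\vu_N^*)$ of $W_N$ in $H^1$ such that
\begin{equation}\label{convergence}
\Bigl\|\frac{\mu^*_\ep}{2\pi}-\sum_{i=1}^N\ga_{\vu_i^*}\Bigr\|_*\to0,
\end{equation}
where the norm is dual to $C^{0,1}_T$ of the whole rescaled tube $D_{\delta/s}\times(0,L)$.
\item[(iii)] $H_N-o(1)\le h\le H_{N+1}+o(1)$.
\end{enumerate}
Moreover there is $c_\ep\to0$ with the following property, for each fixed $N\ge1$. If $h\in(H_N+c_\ep,H_{N+1}-c_\ep)$, the integer above is $N$. If $|h-H_N|\le c_\ep$, it is $N-1$ or $N$, and \eqref{expansion} holds with $N$ in both cases.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.1]{RSS2} the range of fields is printed as $(H_N-c_\ep,H_N+c_\ep)$. We read this as a misprint. The last step of the proof there, like the planar result \cite[Theorem 12.1]{SS07} it follows, concerns fields between $H_N$ and $H_{N+1}$. In the printed range, the energies of $N-1$ and $N$ lines agree up to $o(1)$, so no expansion to this order can separate them. Theorem \ref{main} describes both ranges.
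\end{remark}

\subsection{Proof approach}
The proof has three parts.

First, Condition \ref{cond} yields a function $\phi$ vanishing on $\partial\Omega$ such that $\xi=B_0/\R_0-\nabla\phi$ satisfies $|\xi|\le1-c\,\dd^2$. The magnetic term in \eqref{split} does not see $\nabla\phi$, so a hypothesis on curves has become a pointwise inequality. The construction combines the classical Riccati equation of Legendre and Jacobi with the method used for strict critical subsolutions in weak KAM theory \cite{FS,Ber}. Vector fields with this quadratic decay are used to localize filaments in \cite{JSm,JSe}.

Second, any pointwise bound of the vorticity by a quadratic form in $\nabla u$ improves, after integration, by a factor $\La-C\log\La$ (Proposition \ref{gain}). This is a variant of the estimates of \cite{JSo,SS04}; see \cite{Ser,Rom1} for other quantitative versions. We combine it with $\xi$ and with a lower bound on annuli, an idea from \cite{SS03,RSS1}. This bounds the vorticity in a few lines.

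Third, the loss of $\log\La$ must be removed. From \cite{RSS2}, which builds on \cite{CJ}, we take the idea of setting aside almost all of the horizontal energy and using the crude bound only on the rest. Our observation is that the part set aside can be the \emph{flat, unweighted} planar energy, by a matrix inequality (Lemma \ref{algebra}). This works for all small perturbations $\xi+Y$ of the calibration at once. The result is inequality \eqref{master}. Different choices of $Y$ in it give compactness, tightness, and the term $Q$ of $W_N$.

\subsection{Plan of the paper}
Section \ref{sec:prelim} fixes coordinates, characterizes $C_\Omega$ and states the quoted results. The calibration is built in Section \ref{sec:cal}. Section \ref{sec:slice} contains the estimates obtained by slicing. In Section \ref{sec:lower} we prove the lower bound and deduce Theorem \ref{main}. The matching upper bound is proved in Section \ref{sec:upper}.

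\section{Preliminaries}\label{sec:prelim}

\subsection{Vector fields, currents and notation}
Constants $C,c>0$ do not depend on $\ep$. We identify vector fields with $1$-forms, and $\|\cdot\|_\Lip$ includes the supremum norm. For $j\in L^1(\Omega,\RR^3)$ and $X\in C_T^{0,1}(\Omega)$ we set $\pr{\curl j,X}=\int_\Omega j\cdot\curl X$. We write $j(u)=j(u,0)$ and
\[
\mu(u)=\curl j(u)=2\nabla u^1\times\nabla u^2,\qquad u=u^1+iu^2,
\]
so that $\pr{\mu(u),X}=\int_\Omega\mu(u)\cdot X$. These currents, and curves with endpoints on $\partial\Omega$, annihilate $d\phi$ whenever $\phi\in C^{1,1}$ vanishes on $\partial\Omega$.

Let $\vartheta_t$ be the function of the distance to $\partial\Omega$ which is $0$ up to distance $2t$, is $1$ beyond $3t$, and is affine in between. For $X\in C_T^{0,1}(\Omega)$ we have $|\nabla\vartheta_t\times X|\le C\|X\|_\Lip$. Hence, if $|u|\le1$,
\begin{equation}\label{cutoff}
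|\pr{\mu(u),(1-\vartheta_t)X}|\le Ct^{1/2}\|X\|_\Lip\|\nabla u\|_{L^2}.
\end{equation}

We use the scales
\[
\tau=(\log\La/\La)^{1/2}\ \ll\ \rho=\La^{-9/20}\ \ll\ r=\La^{-2/5}.
\]
Note that $\La r^3\to0$ and $\tau r^{-1}\log\La\to0$.

\subsection{Tube coordinates}\label{sec:coord}
Let $(e_1,e_2,\ga_0')$ be a smooth direct orthonormal frame along $\ga_0$. Near the two endpoints, $\partial\Omega$ is the graph over its tangent plane of functions $\psi_0,\psi_L=O(|x|^2)$. We use the tube coordinates
\[
(x,z)\mapsto\ga_0(z)+x_1e_1(z)+x_2e_2(z)+\Bigl(\bigl(1-\tfrac zL\bigr)\psi_0(x)+\tfrac zL\psi_L(x)\Bigr)\ga_0'(z)
\]
with $\delta$ small, and write $T_t=D_t\times(0,L)$. Then $\dd=|x|+O(|x|^2)$, $g=I+O(|x|)$, and $g_{ij}=\delta_{ij}+O(|x|^2)$ for $i,j\le2$. The Dirichlet integrand becomes $M_g(\nabla u)\,dx\,dz$, where the quadratic form $M_g=\sqrt{\det g}\,g^{-1}$ satisfies
\begin{equation}\label{metric}
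M_g=I+O(|x|),\qquad (M_g)_{ij}=\sqrt{\det g}\,\delta_{ij}+O(|x|^2)\quad(i,j\le2).
\end{equation}
Here and below $M(\nabla u)=M(\nabla u^1)+M(\nabla u^2)$. Three-dimensional integrals are taken with respect to Euclidean volume unless $dx\,dz$ is written. The first two components of $p\in\RR^3$ are denoted by $p_\perp$.

We fix smooth cutoffs $\chi_0(x),\chi(x)$ with values in $[0,1]$. The first is supported in $D_\delta$ and equals $1$ on $D_{\delta/2}$. The second is supported in $D_{2r}$, equals $1$ on $D_r$, and has $|\nabla\chi|\le C/r$.

Any other tube coordinates are related to ours by a transition map
\begin{equation}\label{transition}
(x,z)\mapsto(\mathsf L(z)x,z)+O(|x|^2),\qquad \mathsf L(z)\text{ linear},
\end{equation}
which preserves the planes $z=0$ and $z=L$. Since $\ga_0$ is critical for $\R$, the substitution $\vu\mapsto\mathsf L\vu$ identifies the two versions of $Q$, and hence of $W_N$.

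\subsection{The far field and the constant \texorpdfstring{$C_\Omega$}{C}}
Let $\theta$ be the polar angle of $x$. The Biot--Savart field of the closed extension of $\ga_0$ is a closed form on $\overline\Omega\setminus\ga_0$, whose periods are $2\pi$ times linking numbers. In the punctured tube it differs from $d\theta$ by an exact form. Cutting off a primitive of this difference and decreasing $\delta$, we obtain a smooth map $U:\overline\Omega\setminus\ga_0\to\mathbb S^1$ equal to $x/|x|$ in $T_\delta$. The field $\omega=j(U)$ satisfies $\curl\omega=2\pi\ga_0$.

For $0<t<\delta$ let
\[
Y_t=\log\frac{\delta}{\max(|x|,t)}\,dz\ \text{ in }T_\delta,\qquad Y_t=0\ \text{ elsewhere}.
\]
Then $Y_t\in C_T^{0,1}(\Omega)$ and $\|Y_t\|_\Lip\le C/t$. We have $\curl Y_t=\omega_0\mathbf 1_{\Omega\setminus T_t}$, where $\omega_0$ is defined by $\int\omega_0\cdot Z=\int_{T_\delta}\nabla_x\theta\cdot Z_\perp\,dx\,dz$ for all $1$-forms $Z$. By \eqref{metric}, $\omega-\omega_0$ is bounded, and for some constant $c_0$
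\[
\frac12\int_{\Omega\setminus T_t}|\omega|^2+\pi L\log t=c_0+O(t).
\]
For $Z\in L^2(\Omega,\RR^3)$ and divergence-free $A\in\dot H^1(\RR^3)\subset L^6$, set
\[
\mathcal I_N(Z,A)=N^2c_0+N\int_\Omega\bigl((\omega-\omega_0)\cdot Z-\omega\cdot A\bigr)+\frac12\int_\Omega|Z-A|^2+\frac12\int_{\RR^3}|\curl A|^2 .
\]
This functional is continuous, convex and coercive. Expanding the square and using H\"older's inequality in $T_t$ gives
\begin{multline}\label{square}
\frac12\int_{\Omega\setminus T_t}|N\omega+Z-A|^2+\frac12\int_{\RR^3}|\curl A|^2+\pi LN^2\log t\\
=\mathcal I_N(Z\mathbf 1_{\Omega\setminus T_t},A)+N\int_\Omega Z\cdot\curl Y_t+O\bigl(t^{1/2}(1+\|A\|_{L^6}^2)\bigr).
\end{multline}
The last integral vanishes if $Z$ is a gradient.

\begin{lemma}\label{farfield}
System \eqref{london} has a unique solution, and the minimum of $\mathcal I_N(\nabla f,A)$ over $f\in H^1(\Omega)$ and $A$ equals $N^2C_\Omega$.
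\end{lemma}

\begin{proof}
By homogeneity we may take $N=1$. Let $(f,A)$ be a minimizer and $j=\omega+\nabla f-A$. Since $\omega_0$ is orthogonal to smooth gradients, the Euler--Lagrange equations are \eqref{london}. Letting $t\to0$ in \eqref{square} identifies the minimum with \eqref{comega}.

If $(j,A)$ is the difference of two solutions, then $j+A=\nabla f$. The function $f$ solves the Neumann problem $\diver((\nabla f-A)\mathbf 1_\Omega)=0$, so it lies in $H^1$. Then $\int|\nabla A|^2=\int_\Omega j\cdot A=-\int_\Omega|j|^2$, and $(j,A)=0$.
\end{proof}

\subsection{Quoted results}
The first is the ball construction together with the Jacobian estimate.

\begin{theorem}\label{balls}
For each $k\ge1$ there is $C_k$ such that the following holds for small $\ep$, with $\La_k=\La-C_k\log\La$. Let $\mathcal O\subset\RR^2$ be an ellipse of diameter at most $1$, and let $v\in H^1(\mathcal O,\mathbb C)$, $|v|\le1$, $E=E_\ep(v,\mathcal O)$. There are finitely many disjoint discs $B(a_i,r_i)\subset\mathcal O$ with $\sum r_i\le\La^{-k}$, and integers $d_i\ne0$, such that
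\begin{gather*}
\pi|d_i|\La_k\le\int_{B(a_i,r_i)}\frac12|\nabla v|^2+\La^{-k}\frac{(1-|v|^2)^2}{4\ep^2},\\
\Bigl|\int\zeta\mu(v)-2\pi\sum_id_i\zeta(a_i)\Bigr|\le\La^{-k}(1+E)\|\zeta\|_\Lip\quad\text{whenever }\zeta=0\text{ on }\partial\mathcal O.
\end{gather*}
\end{theorem}

For $E\le\La^{2k+1}$ this is \cite[Proposition 2.1]{SS11} combined with \cite[Theorem 6.1]{SS07}, extended to $H^1$ by density. One applies them with $A=0$, parameter $\ep\La^{k/2}$, total radius $\La^{-k-1}$ and $\overline C=\La^{2k+1}$. For larger $E$ the empty family works, because $|\int\zeta\mu(v)|\le CE^{1/2}\|\zeta\|_\Lip$.

Suppose now that $\zeta\ge0$ vanishes on $\partial\mathcal O$, and that $|\nabla v|\le\La^{k/4}$ outside a set $S$. The discs have total area at most $\pi\La^{-2k}$, and $|\zeta-\zeta(a_i)|\le\La^{-k}\|\zeta\|_\Lip$ on each of them. Therefore
\begin{equation}\label{weighted}
\La_k\int\zeta\mu(v)\le\int_S\zeta|\nabla v|^2+C\La^{1-k}(1+E)\|\zeta\|_\Lip .
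\end{equation}

The second result is the lower bound by the renormalized energy of \cite{BBH}, in its form without boundary condition. We need it only in a disc. See \cite{AP} for a self-contained proof.

\begin{theorem}\label{sharp}
Let $b_1,\dots,b_N\in D_R$, and let $v_\ep\in H^1(D_R,\mathbb C)$ satisfy $\mu(v_\ep)\to2\pi\sum_i\delta_{b_i}$ in the dual of $C_0^{0,1}(D_R)$. Then
\[
\liminf_{\ep\to0}\bigl(E_\ep(v_\ep,D_R)-\pi N|\log\ep|\bigr)\ge N\gamma+w(b)+\pi\sum_{i,j}\log\bigl|R-b_i\overline{b_j}/R\bigr|,
\]
the right-hand side being $+\infty$ if two of the points coincide.
\end{theorem}

The last result is a general fact about the continuity equation.

\begin{theorem}\label{lift}
Let $\nu=\nu_z\,dz$ be a measure on $\RR^2\times(0,L)$ with finite second moment, where each $\nu_z$ is a sum of $N$ unit Dirac masses. Let $V\in L^2(\nu,\RR^2)$ satisfy $\partial_z\nu+\diver_y(V\nu)=0$. Then there are $\vu_1,\dots,\vu_N\in H^1((0,L),\RR^2)$ such that $\nu_z=\sum_i\delta_{\vu_i(z)}$ and $\vu_i'(z)=V(\vu_i(z),z)$ for a.e.\ $z$.
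\end{theorem}

Indeed, $z\mapsto\nu_z$ is an $H^1$ curve for the quadratic Wasserstein distance \cite[Lemma 8.1.2 and Theorem 8.3.1]{AGS}, so it has an $H^1$ selection $(\vu_i)$ \cite[Proposition 1.2]{DLS}. For a.e.\ $z$ the atomic vector measure $\sum_i(\vu_i'-V)\delta_{\vu_i}$ is divergence free, hence zero. Finally $\vu_i'=\vu_j'$ a.e.\ on $\{\vu_i=\vu_j\}$.

\section{A calibration for the ratio function}\label{sec:cal}

\begin{proposition}\label{calibration}
Assume Condition \ref{cond}. There is $\phi\in C^2(\overline\Omega)$, vanishing on $\partial\Omega$, such that $\xi=B_0/\R_0-d\phi$ satisfies
\begin{equation}\label{strict}
\xi=dz\ \text{ on }\ga_0,\qquad|\xi|\le1-c\,\dd^2\ \text{ in }\Omega.
\end{equation}
Moreover, there are a matrix $P(z)$ and a positive definite quadratic form $q(z,\cdot)$, both continuous in $z$, such that
\begin{gather}
\frac{L}{2\R_0}Q(\vu)=\int_0^L\frac12|\vu'-P\vu|^2+q(z,\vu)\,dz,\label{formQ}\\
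|\xi+p_\perp\cdot dx+p_3\,dz|\le1+p_3+p_\perp\cdot Px+\tfrac12|p_\perp|^2-q(z,x)+o\bigl(|x|^2+|p_\perp|^2+|p_3|\bigr)\label{dual}
\end{gather}
as $(x,p)\to0$, uniformly in $z$.
\end{proposition}

\begin{proof}
Write $B=B_0/\R_0$.

\step{1}{Second variation.}
The function $\int_0^z(B_3(0,t)-1)\,dt+B_\perp(0,z)\cdot x$ vanishes on both end discs, because $\pr{\ga_0,B}=L$ and $B$ is normal to $\partial\Omega$. Subtracting its differential from $B$ gives a form $\xi^0$ equal to $dz$ on the axis. For a slope $v\in\RR^2$, Taylor's formula at $(x,v)=0$ reads
\begin{gather*}
|(v,1)|_g-\xi^0(v,1)=l(z)\cdot x+\mathcal L(z,x,v)+o(|x|^2+|v|^2),\\
\mathcal L=\tfrac12|v-P_0(z)x|^2+q_0(z,x),
\end{gather*}
with $q_0$ quadratic in $x$ and all coefficients continuous in $z$. Along $\ga_{t\vu}$, the left-hand side integrates to $|\ga_{t\vu}|(1-\R(\ga_{t\vu})/\R_0)\ge0$. Hence $l=0$ and $\int_0^L\mathcal L(z,\vu,\vu')\,dz=\frac L{2\R_0}Q(\vu)$.

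This integral is $\frac12\int|\vu'|^2$ plus weakly continuous terms, so its positivity implies its coercivity. Thus, for some $c_1>0$,
\begin{equation}\label{coercive}
\int_0^L\mathcal L(z,\vu,\vu')-c_1|\vu|^2\,dz\ge c_1\|\vu\|_{H^1}^2 .
\end{equation}
In particular $W_N$ attains its minimum, by Fatou's lemma.

\step{2}{Calibration near $\ga_0$.}
Let $\Sigma(z)$ be a symmetric matrix. Adding $d(\frac12x\cdot\Sigma x)$ to $\xi^0$ changes $\mathcal L$ into
\[
\mathcal L-v\cdot\Sigma x-\tfrac12x\cdot\Sigma'x=\tfrac12|v-(P_0+\Sigma)x|^2+q_\Sigma,
\]
where $q_\Sigma=q_0-\frac12x\cdot\Sigma'x+\frac12|P_0x|^2-\frac12|(P_0+\Sigma)x|^2$. Solve the Riccati equation $q_\Sigma=c_1|x|^2$ with $\Sigma(0)=0$. As long as the solution exists, integrating the last display gives
\[
\tfrac12x\cdot\Sigma(z)x=\min\Bigl\{\int_0^z\mathcal L(\cdot,\vu,\vu')-c_1|\vu|^2\ :\ \vu(z)=x\Bigr\}.
\]
A constant $\vu$ shows that this is at most $C|x|^2$. Extending $\vu$ by the constant $x$ and using \eqref{coercive} shows that it is at least $-C|x|^2$. So $\Sigma$ exists on $[0,L]$, and $\Sigma(L)$ is positive definite by \eqref{coercive}.

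Replacing $\Sigma$ by $\Sigma-(z/L)^m\Sigma(L)$ increases $q_\Sigma$ by at least
\[
(z/L)^m\Bigl(\frac m{2L}\,x\cdot\Sigma(L)x-C|x|^2\Bigr),
\]
which is nonnegative for large $m$. After an approximation in $C^1$, we have a smooth $\Sigma$ with $\Sigma(0)=\Sigma(L)=0$ and $q:=q_\Sigma$ positive definite. Put $P=P_0+\Sigma$ and $\xi^{\mathrm{loc}}=\xi^0+d(\frac12x\cdot\Sigma x)=B-d\phi^{\mathrm{loc}}$, where $\phi^{\mathrm{loc}}$ vanishes on the end discs. Then \eqref{formQ} holds.

The norm of $\eta=\xi^{\mathrm{loc}}+p_\perp\cdot dx+p_3\,dz$ equals $\eta(v,1)/|(v,1)|_g$ for some $v=O(|x|+|p_\perp|)$, and
\[
\eta(v,1)-|(v,1)|_g=p_3+p_\perp\cdot v-\tfrac12|v-Px|^2-q+o(|x|^2+|v|^2).
\]
Maximizing the explicit terms in $v$ gives \eqref{dual} for $\xi^{\mathrm{loc}}$. In particular $|\xi^{\mathrm{loc}}|\le1-c\,\dd^2$ near $\ga_0$. It remains to extend $\xi^{\mathrm{loc}}$ without changing it in some neighborhood of $\ga_0$.

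\step{3}{Calibration near $\ga_0\cup\partial\Omega$.}
Since $B$ is normal to $\partial\Omega$, there is a smooth $\phi^{\mathrm{bd}}$ vanishing on $\partial\Omega$ with $|B-d\phi^{\mathrm{bd}}|\le\frac12$ there. Let $\chi_1$ be a cutoff equal to $1$ near $\ga_0$ and supported in a thin tube, and set
\[
\xi^1=B-d\bigl(\chi_1\phi^{\mathrm{loc}}+(1-\chi_1)\phi^{\mathrm{bd}}\bigr).
\]
On $\partial\Omega$ this is a convex combination of $\xi^{\mathrm{loc}}$ and $B-d\phi^{\mathrm{bd}}$. By continuity, $|\xi^1|\le1-c\,\dd^2$ in a neighborhood of $\mathcal K=\ga_0\cup\partial\Omega$. Let $\chi_2$ be a cutoff supported in this neighborhood and equal to $1$ near $\mathcal K$. Let $\zeta:\overline\Omega\to[0,1]$ be continuous, equal to $0$ near $\mathcal K$ and to $1$ on $\{\chi_2<1\}$.

\step{4}{A Lipschitz calibration.}
We claim that, for some $t>0$, every Lipschitz path $\ga$ in $\overline\Omega$ with endpoints on $\partial\Omega$ satisfies
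\[
\mathcal A_t(\ga):=\int_\ga\xi^1-\int_\ga(1-t\zeta)\,|d\ga|\le0 .
\]
Otherwise there are $t_n\to0$ and paths $\ga_n$, of length $L_n$, with $\mathcal A_{t_n}(\ga_n)>0$. Since $\int_{\ga_n}\xi^1=\pr{\ga_n,B}\le L_n$, each $\ga_n$ meets $\{\zeta>0\}$, so $L_n\ge c$.

A subsequence of the currents $\ga_n/L_n$ therefore converges to a normal current $\Theta$ with $|\Theta|\le1\le\pr{\Theta,B}$. By uniqueness, $\Theta=\ga_0/L$. Lower semicontinuity of the mass of the boundary gives $2/L\le\liminf2/L_n$. Hence a subsequence of the paths converges uniformly to a path of length at most $L$ whose image contains $\ga_0$, and so equals $\ga_0$. Then $\ga_n$ avoids $\{\zeta>0\}$ for large $n$, a contradiction.

Let $\psi(a)$ be the supremum of $\mathcal A_t$ over paths from $\partial\Omega$ to $a\in\overline\Omega$. By the claim, $\psi$ is finite and vanishes on $\partial\Omega$. For any path $\ga$ from $a$ to $a'$ we have $\psi(a')\ge\psi(a)+\mathcal A_t(\ga)$. So $\psi$ is Lipschitz and $|\xi^1-d\psi|\le1-t\zeta$ a.e. It is also nondecreasing along $\ga_0$, and therefore vanishes on $\mathcal K$.

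\step{5}{Gluing.}
For small $\kappa>0$, let $\psi_\kappa$ be the truncation of $\psi$ at $\pm\kappa$. The function $\tilde\psi=\psi-\chi_2\psi_\kappa$ vanishes near $\mathcal K$. With $\lambda=\chi_2\mathbf 1_{\{|\psi|<\kappa\}}$,
\[
\xi^1-d\tilde\psi=\lambda\xi^1+(1-\lambda)(\xi^1-d\psi)+\psi_\kappa\,d\chi_2\quad\text{a.e.}
\]
For small $\kappa$, this has norm at most $1$ on $\{\chi_2=1\}$ and at most $1-c$ on $\{\chi_2<1\}$. For small $\kappa'>0$, the convex combination $\xi^1-(1-\kappa')d\tilde\psi$ then has norm at most $1-c\,\dd^2$ a.e.\ in $\Omega$.

Finally we mollify $\tilde\psi$. This affects only a compact subset of $\Omega\setminus\ga_0$, on which the bound is strictly below $1$ and $\xi^1$ is uniformly continuous. The bound persists with a smaller $c$, and we call the resulting form $\xi$.
\end{proof}

\section{Lower bounds by slicing}\label{sec:slice}

In Sections \ref{sec:gain} and \ref{sec:flat} we assume that $u\in H^1(\Omega,\mathbb C)$, $|u|\le1$ and $E_\ep(u,\Omega)\le C\La^2$. We write $\mu=\mu(u)$ and
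\[
S=\{|\nabla u|>\La^7\}.
\]

\subsection{Lower bound with a logarithmic loss}\label{sec:gain}

\begin{proposition}\label{gain}
There is $k\ge60$ such that the following holds with $\La'=\La_k$, for small $\ep$. Let $X\in C_T^{0,1}(\Omega)$, and let $M$ be a field of quadratic forms, both with Lipschitz norm at most $\La^{10}$. Assume that at each point
\begin{equation}\label{admissible}
2X\cdot(p\times\tilde p)\le M(p)+M(\tilde p)\qquad\text{for all }p,\tilde p\in\RR^3 .
\end{equation}
Then
\[
\La'\pr{\mu,X}\le\int_SM(\nabla u)+\La^{-1}.
\]
\end{proposition}

For $M=\lambda I$, condition \eqref{admissible} means $|X|\le\lambda$.

\begin{proof}
Let $t=\La^{-30}$. By \eqref{cutoff}, replacing $X$ by $\vartheta_tX$ changes the left-hand side by $O(\La^{-3})$. Write $\vartheta_t$ as a sum of at most $Ct^{-3}$ functions $\zeta\ge0$, each with $\|\zeta\|_\Lip\le C/t$ and supported in a ball of radius $t$ contained in $\Omega$. In each ball replace $X$ and $M$ by their values at the center, and add $tI$ to $M$. Since $|\mu|\le|\nabla u|^2$, the total error is $O(t\La^{13})$.

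As $M\ge0$, it now suffices to prove, for these constant coefficients,
\[
\La_k\int\zeta\,X\cdot\mu\le\int_S\zeta\,M(\nabla u)+\La^{m-k}
\]
with $m$ independent of $k$, and then to choose $k$ large.

A linear change of variables turns $M(\nabla u)$ into $|\nabla u|^2$. By \eqref{admissible}, after a rotation it turns $X\cdot\mu$ into $\lambda\mu_3$, where $0\le\lambda\le1$ and $\mu_3$ is the vorticity of the horizontal slices of $u$. Since $tI\le M\le2\La^{10}I$, volumes, energies and Lipschitz norms change by at most a fixed power of $\La$. The ball becomes a small ellipsoid, and $|\nabla u|\le\La^{13}$ outside $S$. It remains to apply \eqref{weighted} on each horizontal slice and integrate.
\end{proof}

From now on $k$ and $\La'=\La-O(\log\La)$ are fixed.

\subsection{Extracting the flat planar energy}\label{sec:flat}

\begin{lemma}\label{algebra}
At a point of $T_{2r}$, let $\eta=dz+O(r)$ be a covector with $|\eta|\le\lambda$, where $1\le\lambda\le1+r$. Then, in tube coordinates, for all $p,\tilde p\in\RR^3$,
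\begin{multline*}
(\lambda+Cr^3)\bigl(M_g(p)+M_g(\tilde p)\bigr)-2\eta\cdot(p\times\tilde p)\\
\ge(1-Cr)\bigl(|p_\perp|^2+|\tilde p_\perp|^2-2\det(p_\perp,\tilde p_\perp)\bigr).
\end{multline*}
\end{lemma}

\begin{proof}
Split the matrix with rows $p_\perp,\tilde p_\perp$ into its anticonformal part $\alpha$ and its conformal part $\beta$, and put $\zeta=(p_3,\tilde p_3)$. Then
\[
|p_\perp|^2+|\tilde p_\perp|^2=|\alpha|^2+|\beta|^2,\qquad2\det(p_\perp,\tilde p_\perp)=|\beta|^2-|\alpha|^2 .
\]
The quadratic form $\mathcal H(\alpha,\beta,\zeta)=\lambda(M_g(p)+M_g(\tilde p))-2\eta\cdot(p\times\tilde p)$ is nonnegative, because $|\eta|\le\lambda$. Its coefficients differ by $O(r)$ from those of $2|\alpha|^2+|\zeta|^2$. Only the trace-free part of the horizontal block of $M_g$ couples $\alpha$ with $\beta$, and this part is $O(r^2)$ by \eqref{metric}. Young's inequality gives
\[
\mathcal H(\alpha,\beta,\zeta)\ge\mathcal H(0,\beta,\zeta)+(2-Cr)|\alpha|^2-r^3|\beta|^2-r|\zeta|^2 .
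\]
Since $\mathcal H(0,\beta,0)\ge0$, we also have $\mathcal H(0,\beta,\zeta)\ge\frac12|\zeta|^2-Cr^2|\beta|^2$. Hence
\[
\mathcal H(0,\beta,\zeta)\ge2r\,\mathcal H(0,\beta,\zeta)\ge r|\zeta|^2-Cr^3|\beta|^2 .
\]
Altogether $\mathcal H+Cr^3|\beta|^2\ge(2-Cr)|\alpha|^2$, which proves the lemma.
\end{proof}

Let $\eta\in C_T^{0,1}(\Omega)$ satisfy $\|\eta\|_\Lip\le\La^9$, $|\eta|\le\lambda$ in $\Omega$ with $1\le\lambda\le1+r$, and $\eta=dz+O(r)$ in $T_{2r}$. The right-hand side in the lemma is nonnegative, so the inequality remains true when that side is multiplied by $\chi$. It is then a condition of the form \eqref{admissible} for $X=\eta-(1-Cr)\chi\,dz$. Proposition \ref{gain} yields
\begin{equation}\label{extract}
\frac{\lambda+Cr^3}2\int_S|\nabla u|^2-\frac{\La'}2\pr{\mu,\eta}\ge(1-Cr)\mathcal D-\La^{-1},
\end{equation}
where
\[
\mathcal D=\frac12\int_S\chi|\nabla_xu|^2\,dx\,dz-\frac{\La'}2\pr{\mu,\chi\,dz}.
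\]

\subsection{Lower bound for a planar cluster}

\begin{lemma}\label{cluster}
Let $v\in H^1(D_\delta,\mathbb C)$, the points $a_1,\dots,a_N$ and the number $\ell$ depend on $\ep$. Assume that $|v|\le1$, $\La^{-1}\le\ell\ll r$, $a_i/\ell\to b_i$, and
\begin{equation}\label{points}
\Bigl\|\mu(v)-2\pi\sum_{i=1}^N\delta_{a_i}\Bigr\|_{C_0^{0,1}(D_\delta)^*}\le\La^{-9}.
\end{equation}
Then
\[
\liminf_{\ep\to0}\bigl(E_\ep(v,D_r)-\pi N\La-\pi N^2\log r+\pi N(N-1)\log\ell\bigr)\ge N\gamma+w(b).
\]
\end{lemma}

\begin{proof}
Fix a large $R$. Theorem \ref{sharp}, applied to $v(\ell\,\cdot)$ with parameter $\ep/\ell$, gives
\[
\liminf\bigl(E_\ep(v,D_{R\ell})-\pi N\log(\ell/\ep)\bigr)\ge N\gamma+w(b)+\pi N^2\log R-O(R^{-2}).
\]
Testing \eqref{points} with $\log_+(r/\max(|x|,R\ell))$ gives
\[
\int_{D_r\setminus D_{R\ell}}j(v)\cdot\nabla\theta=2\pi N\log\frac r{R\ell}+o(1).
\]
Since $\frac12|\nabla v|^2\ge Nj(v)\cdot\nabla\theta-\frac{N^2}2|\nabla\theta|^2$, the energy in this annulus is at least $\pi N^2\log\frac r{R\ell}-o(1)$. Add the two bounds and let $R\to\infty$.
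\end{proof}

\section{Concentration near \texorpdfstring{$\ga_0$}{the optimal curve} and main lower bound}\label{sec:lower}

\begin{proposition}\label{lower}
Assume Condition \ref{cond} and \eqref{regime}. Consider, along a sequence $\ep\to0$, configurations with $|\mathbf u|\le1$ and $GL_\ep(\mathbf u,\mathbf A)\le h^2J_0$. Along a subsequence, $\|\mu(u,A)-2\pi N\ga_0\|_*\le C\tau$ for a fixed integer $N\ge0$.

If in addition $GL_\ep(\mathbf u,\mathbf A)\le\mathcal E_\ep(N)+C$, then along a further subsequence there are $\vu_1^*,\dots,\vu_N^*\in H^1$ such that \eqref{convergence} holds when $N\ge1$, and
\[
\liminf_{\ep\to0}\bigl(GL_\ep(\mathbf u,\mathbf A)-\mathcal E_\ep(N)\bigr)\ge W_N(\vu_1^*,\dots,\vu_N^*).
\]
\end{proposition}

\begin{proof}
We abbreviate $GL_\ep(\mathbf u,\mathbf A)$ to $GL_\ep$ and $F_\ep(u,A)$ to $F_\ep$.

\step{1}{Removing the gauge.}
Since $|\pr{\mu(u,A),B_0}|\le CF_\ep^{1/2}$, the splitting \eqref{split} gives $F_\ep\le C\La^2$. We choose the gauge in which $A\in\dot H^1(\RR^3)$ and $\diver A=0$. Then $\|A\|_{L^6}\le C\|\curl A\|_{L^2}\le C\La$ and $E_\ep(u,\Omega)\le C\La^2$, so Section \ref{sec:slice} applies.

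The difference $\mu(u,A)-\mu(u)$ is the curl of $(1-|u|^2)A$, whose $L^1$ norm is $O(\ep\La^2)$. We may therefore replace $\mu(u,A)$ by $\mu=\mu(u)$ in all statements. We have
\begin{equation}\label{smallS}
|S|\le C\La^{-12},\qquad\int_S|\nabla u|\le C\La^{-5},\qquad\|A\|_{L^2(S)}\le C\La^{-3}.
\end{equation}
Let $F'=F_\ep-\frac12\int_S|\nabla_Au|^2$. This quantity controls the potential energy, $\|A\|^2_{L^6}$ and $\int_{\Omega\setminus S}|\nabla u|^2$. By \eqref{split}, \eqref{smallS} and Proposition \ref{calibration},
\begin{equation}\label{split2}
GL_\ep-h^2J_0=\frac12\int_S|\nabla u|^2+F'-\Bigl(\frac\La2+K\R_0\log\La\Bigr)\pr{\mu,\xi}+o(1).
\end{equation}

\step{2}{The vorticity is bounded.}
Define $n\in\RR$ by $\pr{\mu,\xi}=2\pi Ln$, and let $m=1+|n|$. By \eqref{split2},
\begin{equation}\label{excess}
\frac12\int_S|\nabla u|^2+F'-\frac{\La'}2\pr{\mu,\xi}\le Cm\log\La .
\end{equation}
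In particular $\int_S|\nabla u|^2\le Cm\La$. Proposition \ref{gain} with $X=\xi$ and $M=|\xi|I$, together with \eqref{strict}, gives
\begin{equation}\label{confine}
F'+\int_S\dd^2|\nabla u|^2\le Cm\log\La .
\end{equation}

Let $Y\in C_T^{0,1}(\Omega)$ with $\|Y\|_\Lip\le1$, and suppose first that $Y\cdot\ga_0'=0$ on $\ga_0$. Then $|\xi\cdot Y|\le C\dd$, so
\[
|\xi\pm\tau Y|^2\le1-c\,\dd^2+C\tau\dd+\tau^2\le1+C\tau^2 .
\]
Proposition \ref{gain} for $X=\xi\pm\tau Y$ and \eqref{excess} give $\tau\La|\pr{\mu,Y}|\le Cm(\log\La+\tau^2\La)$, that is, $|\pr{\mu,Y}|\le Cm\tau$.

A general $Y$ is reduced to this case by subtracting $\bar Y\xi+d(\chi_0\Psi)$, where $\bar Y=\pr{\ga_0,Y}/L$ and $\Psi(z)=\int_0^z(Y_3(0,t)-\bar Y)\,dt$. Both terms are annihilated by $\mu-2\pi n\ga_0$. Hence
\begin{equation}\label{near}
\|\mu-2\pi n\ga_0\|_*\le Cm\tau .
\end{equation}
We test this with $Y_r$. Using $\tau\ll r$, \eqref{smallS}, the Cauchy--Schwarz inequality and \eqref{confine}, we get
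\[
2\pi L|n|\log\frac\delta r\le\Bigl|\int_{\Omega\setminus T_r}j(u)\cdot\omega_0\Bigr|+o(m)\le C\sqrt{F'\log\La}+o(m)\le C\sqrt m\log\La+o(m).
\]
Therefore $m\le C$.

\step{3}{Good and bad heights.}
Let $v_z=u(\cdot,z)$, $\mu_z=\mu(v_z)$, $E(z)=E_\ep(v_z,D_\delta)$ and $n(z)=\frac1{2\pi}\int\chi_0\mu_z\,dx$. For smooth functions $\varphi(x)$ and $\psi(z)$, with $\psi$ of mean $\bar\psi$ and $\Psi(z)=\int_0^z(\psi-\bar\psi)$, we have
\begin{equation}\label{slicing}
\psi\varphi\,dz=\bar\psi\varphi\,dz-\Psi\,d\varphi+d(\Psi\varphi).
\end{equation}
The first two terms on the right have Lipschitz norm at most $C_\varphi\|\psi\|_\infty$. If $\varphi$ has compact support, the last one is annihilated by $\mu$ and $\ga_0$. Taking $\varphi=\chi_0$, we deduce from \eqref{near} that
\begin{equation}\label{degree}
\int_0^L|n(z)-n|\,dz\le C\tau .
\end{equation}

Theorem \ref{balls} applied to $v_z$ gives points $a_i$ and degrees $d_i$ with
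\[
\frac{E(z)}{\pi\La'}\ge\sum_i|d_i|\ge n(z)-C\La^{-k}(1+E(z)).
\]
In the other direction, \eqref{metric}, \eqref{excess} and \eqref{confine} give
\[
\int_0^LE(z)\,dz\le\frac12\int_S(1+C\dd)|\nabla u|^2+CF'\le\pi Ln\La'+C\tau\La .
\]
Thus $E(z)/(\pi\La')-n$ is also $O(\tau)$ in $L^1(0,L)$. By \eqref{confine}, the function
\[
\sigma(z)=|n(z)-n|+\Bigl|\frac{E(z)}{\pi\La'}-n\Bigr|+\frac1{\La\rho^2}\int_{D_\delta}|x|^2e_\ep(v_z)\,dx
\]
therefore satisfies $\int_0^L\sigma\le C\La^{-1/10}\log\La$.

Call $z$ \emph{good} if $\sigma(z)\le\frac14$, and \emph{bad} otherwise. Let $z$ be good. Each disc carries energy at least $\pi\La'$, so the last term of $\sigma$ forces $|a_i|\le\rho$. Hence $\sum d_i=n(z)+O(\La^{1-k})$. This integer is within $\frac13$ of $n$, so it does not depend on $z$. We call it $N$, and pass to a subsequence along which it is constant.

Since $\sum|d_i|\le n+\frac14<N+1$, all the $d_i$ are positive, and $N\ge0$. Repeating points according to their degree, we see that \eqref{points} holds for $v_z$ with $a_1,\dots,a_N\in\overline D_\rho$. The good heights have measure $L-o(1)$, so \eqref{degree} gives $|n-N|\le C\tau$. Therefore
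\begin{equation}\label{nearN}
\|\mu-2\pi N\ga_0\|_*\le C\tau ,
\end{equation}
which is the first assertion.

\step{4}{The energy of a slice.}
Let $s=\sqrt{\max(N,1)/h}$. Fix $\kappa_0>0$ so small that $q\ge\kappa_0|x|^2$ and that, for $0<\kappa\le\kappa_0$, the form
\[
\xi_\kappa=\xi+\kappa\chi|x|^2dz
\]
still satisfies \eqref{strict}. For such a $\kappa$, and with $S_z$ the slice of $S$ at height $z$, define
\begin{multline*}
f_\ep(z)=E_\ep(v_z,D_r)+\frac12\int_{S_z\setminus D_r}\chi|\nabla v_z|^2dx-\frac\La2\int\chi(1-\kappa|x|^2)\mu_z\,dx\\
-\pi N^2\log r+\pi N(N-1)\log s-N\gamma+\sigma(z)\log^2\La .
\end{multline*}
The last term has integral $o(1)$.

Suppose $z$ is bad. Then $1+E(z)/\La\le C\sigma(z)$. By \eqref{weighted} with $\zeta=\chi(1-\kappa|x|^2)$, the first line is at least $-C\sigma(z)\log\La$. Hence $f_\ep(z)\ge0$.

Suppose $z$ is good. Then the third term equals $-\pi N\La+\pi\kappa\La\sum|a_i|^2+o(1)$. Apply Lemma \ref{cluster} with $\ell=\max(s,|a_1|,\dots,|a_N|)$ along arbitrary sequences of good heights. As $w$ is bounded below on bounded sets, we obtain, uniformly in $z$,
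\begin{equation}\label{fbelow}
f_\ep(z)\ge\pi\kappa\La\sum_i|a_i|^2-\pi N(N-1)\log\frac\ell s-C\ge c_\kappa\sum_i|a_i/s|^2-C_\kappa .
\end{equation}
With $\ell=s$, the same lemma shows that
\begin{equation}\label{fliminf}
\liminf f_\ep(z)\ge w(b)\quad\text{if $z$ is good for all small $\ep$ and }a_i/s\to b_i .
\end{equation}

\step{5}{The energy outside $T_r$.}
Let $Z=(j(u,A)\mathbf 1_{\Omega\setminus S}+A-N\omega)\mathbf 1_{\Omega\setminus T_r}$. By Step 1, $Z$ differs from $j(u)-N\omega$ by $O(\La^{-5})$ in $L^1(\Omega\setminus T_r)$. So \eqref{nearN} gives
\[
\int_\Omega Z\cdot\curl Y_r=\pr{\mu-2\pi N\ga_0,Y_r}+o(1)=o(1).
\]
By \eqref{smallS} and \eqref{confine}, $\int_{T_r}|j(u)|+|\omega|=o(1)$. Hence $\curl Z\to0$ in distributions. As $\Omega$ is simply connected, every weak $L^2$ limit of $Z$ is a gradient. The functional $\mathcal I_N$ is coercive and weakly lower semicontinuous, so Lemma \ref{farfield} gives $\liminf\mathcal I_N(Z,A)\ge N^2C_\Omega$. Since $|j(u,A)|\le|\nabla_Au|$, identity \eqref{square} yields
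\[
\frac12\int_{\Omega\setminus(T_r\cup S)}|\nabla_Au|^2+\frac12\int_{\RR^3}|\curl A|^2\ge-\pi LN^2\log r+N^2C_\Omega-o(1).
\]
In $T_r$ the metric is flat up to $O(r)$, and $\|A\|_{L^2(T_r)}\le Cr^{2/3}\sqrt{\log\La}$. As $F'\le C\log\La$, we can drop both the metric and the gauge there, and conclude that
\begin{equation}\label{outer}
F'\ge\int_0^LE_\ep(v_z,D_r)\,dz-\frac12\int_{S\cap T_r}|\nabla_xu|^2dx\,dz-\pi LN^2\log r+N^2C_\Omega-o(1).
\end{equation}

\step{6}{The main inequality.}
By \eqref{extract} with $\eta=\xi$ and \eqref{excess}, we have $\mathcal D\le C\log\La$. Thus $(1-Cr)\mathcal D\ge\mathcal D-o(1)$.

Let $Y\in C_T^{0,1}(\Omega)$ satisfy $\|Y\|_\infty\le r$ and $\|Y\|_\Lip\le\La^8$. We apply \eqref{extract} to $\eta=\xi_\kappa+Y$, with $\lambda=\max(1,\|\eta\|_\infty)$. Since $\int_S|\nabla u|^2\le C\La$ and $\La r^3\to0$,
\begin{multline*}
\frac12\int_S|\nabla u|^2\ge\frac12\int_S\chi|\nabla_xu|^2dx\,dz+\frac{\La'}2\pr{\mu,\xi_\kappa-\chi\,dz}\\
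+\frac{\La'}2\pr{\mu,Y}-C\La(\lambda-1)-o(1).
\end{multline*}
The form $\xi_\kappa-\chi\,dz=\xi-\chi(1-\kappa|x|^2)dz$ vanishes on $\ga_0$ and has Lipschitz norm $O(1/r)$. By \eqref{nearN} its pairing with $\mu$ is $O(\tau/r)$, so we may replace $\La'$ by $\La$ in that term. Also $\pr{\mu,\xi}=2\pi LN+O(\tau)$. Inserting this and \eqref{outer} into \eqref{split2}, we obtain, uniformly in $Y$,
\begin{equation}\label{master}
GL_\ep-\mathcal E_\ep(N)\ge\int_0^Lf_\ep\,dz+\frac{\La'}2\pr{\mu,Y}-C\La\bigl(\|\xi_\kappa+Y\|_\infty-1\bigr)_+-o(1).
\end{equation}
If $N=0$, then $f_\ep\ge-o(1)$ uniformly, and the choice $Y=0$ ends the proof. From now on $N\ge1$ and the left-hand side of \eqref{master} is bounded above.

\step{7}{Compactness after blow-up.}
In this step $\kappa=\kappa_0$. By Step 4 and \eqref{master} with $Y=0$, we have $f_\ep\ge-C$ and $\int f_\ep\le C$.

Let $\mathcal X$ be the space of compactly supported Lipschitz forms $X=X_\perp\cdot dy+X_3\,dz$ on $\RR^2\times[0,L]$ such that $X_\perp=0$ for $z\in\{0,L\}$. If $X\in\mathcal X$ is supported in the rescaled tube, then $\pr{\mu_\ep^*,X}=\pr{\mu,X^s}$, where
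\[
X^s=s^{-1}X_\perp(x/s,z)\cdot dx+X_3(x/s,z)\,dz .
\]
Suppose $\|X\|_\infty\le1$ and $\|X\|_\Lip\le\La^7$. For fixed $t>0$ and small $\ep$, the form $Y=ts^2X^s$ is allowed in \eqref{master}. The scalar products of $\xi_\kappa$ with $dx_1$ and $dx_2$ are $O(|x|)$. So, at $x=sy$,
\[
|\xi_\kappa+Y|^2\le1+s^2\bigl(-c|y|^2+Ct|y|+Ct+Ct^2\bigr).
\]
For $t=1$ this is at most $1+Cs^2$. If $X$ vanishes for $|y|\le R$, with $R\ge1$, and $t$ is a small multiple of $R$, then $|\xi_\kappa+Y|\le1$ everywhere. Since $\La s^2\to2\R_0N$, inequality \eqref{master} gives, for small $\ep$,
\begin{equation}\label{tight}
|\pr{\mu_\ep^*,X}|\le C,\qquad\text{and}\qquad|\pr{\mu^*_\ep,X}|\le C/R\ \text{ if }X=0\text{ for }|y|\le R.
\end{equation}

The first bound says that $|\pr{\mu_\ep^*,X}|\le C\|X\|_\infty+C\La^{-7}\|X\|_\Lip$. Hence there are a subsequence, an $\RR^2$-valued measure $\mathbf m$ on $\RR^2\times(0,L)$ and a measure $\nu$ on $\RR^2\times[0,L]$ such that
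\begin{equation}\label{limit}
\frac1{2\pi}\pr{\mu_\ep^*,X}\to\int X_\perp\cdot d\mathbf m+\int X_3\,d\nu\qquad(X\in\mathcal X).
\end{equation}
By the Arzel\`a--Ascoli theorem, the convergence is uniform over forms with bounded Lipschitz norm and support in a fixed compact set. Testing with exact forms gives $\partial_z\nu+\diver_y\mathbf m=0$.

By this uniformity and \eqref{slicing}, the functions $z\mapsto\int\varphi(x/s)\mu_z\,dx$ form a Cauchy sequence in $L^1(0,L)$ for each $\varphi\in C_c^\infty(\RR^2)$. Take $\varphi$ in a countable dense set and extract a subsequence. Then a.e.\ $z$ is good for all small $\ep$, the measures $\sum_i\delta_{a_i/s}$ converge vaguely to some $\nu_z$, and $\nu=\nu_z\,dz$.

By Fatou's lemma, $\liminf f_\ep$ is integrable. So \eqref{fbelow} shows that no mass is lost, that is, $\nu_z=\sum_{i=1}^N\delta_{b_i(z)}$, and that $\int|y|^2d\nu<\infty$. By \eqref{fliminf} and Fatou's lemma again, for every $\kappa\in(0,\kappa_0]$,
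\begin{equation}\label{interaction}
\liminf\int_0^Lf_\ep\,dz\ge\int_0^Lw(b(z))\,dz>-\infty .
\end{equation}

\step{8}{Identification of the limit.}
Let $X\in\mathcal X$ satisfy
\[
X_3\le q(z,y)-\kappa|y|^2-X_\perp\cdot Py-\tfrac12|X_\perp|^2 .
\]
By \eqref{dual}, $\|\xi_\kappa+s^2X^s\|_\infty\le1+o(s^2)$. We take $Y=s^2X^s$ in \eqref{master} and pass to the limit with \eqref{limit} and \eqref{interaction}. The upper bound on $X_3$ is continuous, and nonnegative outside a compact set, so we may let $X_3$ increase to it. Letting finally $\kappa\to0$, we find
\begin{multline*}
\liminf\bigl(GL_\ep-\mathcal E_\ep(N)\bigr)\ge\int_0^Lw(b(z))\,dz\\
+2\pi\R_0N\Bigl(\int q\,d\nu+\int X_\perp\cdot(d\mathbf m-Py\,d\nu)-\frac12\int|X_\perp|^2d\nu\Bigr)
\end{multline*}
for every $X_\perp\in C_c^\infty(\RR^2\times(0,L),\RR^2)$.

The left-hand side is finite. By the Riesz theorem, $\mathbf m=V\nu$ with $V\in L^2(\nu)$, and the supremum of the bracket over $X_\perp$ is $\int q+\frac12|V-Py|^2\,d\nu$. Theorem \ref{lift} provides $\vu_1^*,\dots,\vu_N^*\in H^1$ such that the limit in \eqref{limit} is $\sum_i\pr{\ga_{\vu_i^*},X}$. By \eqref{formQ}, the lower bound just obtained is $W_N(\vu_1^*,\dots,\vu_N^*)$.

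\step{9}{Convergence in norm.}
Let $X$ be in the unit ball of $C_T^{0,1}$ of the rescaled tube. We first cut off $X^s$ near the lateral boundary of $T_\delta$, as in \eqref{cutoff} with $t=\La^{-6}$. This costs $o(1)$ and gives a form in $\mathcal X$ with Lipschitz norm $O(\La^6)$. We split this form into a part supported in $\{|y|\le2R\}$ and a part supported in $\{|y|\ge R\}$. The first is handled by the uniform convergence in \eqref{limit}, and the second by \eqref{tight}. Letting $R\to\infty$ proves \eqref{convergence} in our coordinates.

For other tube coordinates, the rescaled transition map \eqref{transition} converges in $C^2_{\mathrm{loc}}$ to $(y,z)\mapsto(\mathsf L(z)y,z)$, so \eqref{limit} and its uniformity carry over. The derivation of \eqref{tight} from \eqref{master} used only $\dd\ge c|x|$ and $\xi_\kappa\cdot dx_i=O(|x|)$, which hold in all tube coordinates. Hence \eqref{convergence} holds in them too.
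\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A minimizer satisfies $|\mathbf u|\le1$, by truncation, and $GL_\ep\le h^2J_0$. Proposition \ref{lower} provides the integer $N$. By Theorem \ref{upper} below,
\[
GL_\ep\le\mathcal E_\ep(N')+\min W_{N'}+o(1)\qquad\text{for every fixed }N'\ge0 .
\]
With $N'=N$, the second part of Proposition \ref{lower} applies and gives (i) and (ii).

Since $\log h=\log\frac\La{2\R_0}+o(1)$, the definitions give, for $N\ge1$,
\begin{equation}\label{increment}
\mathcal E_\ep(N)+\min W_N-\mathcal E_\ep(N-1)-\min W_{N-1}=2\pi L\R_0(H_N-h)+o(1).
\end{equation}
The choices $N'=N\pm1$ then give (iii).

Note that $H_{N+1}-H_N\to\infty$. Given $N,m\ge1$, there is $\ep(N,m)>0$ with this property: if $\ep<\ep(N,m)$ and $H_N+\frac1m\le h\le H_{N+1}-\frac1m$, then every minimizer satisfies $\|\mu(u,A)-2\pi N\ga_0\|_*\le\frac1m$. Otherwise some sequence would contradict (i) and (iii). Take $c_\ep=1/m_\ep$, where $m_\ep\to\infty$ so slowly that $\ep<\ep(N,m_\ep)$ for all $N\le m_\ep$. The last assertion follows from (iii) and \eqref{increment}.
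\end{proof}

\section{Upper bound}\label{sec:upper}

\begin{theorem}\label{upper}
Assume Condition \ref{cond} and \eqref{regime}. For every fixed $N\ge0$,
\[
\min GL_\ep\le\mathcal E_\ep(N)+\min W_N+o(1).
\]
\end{theorem}

The Meissner state settles the case $N=0$. For the rest of the section, $N\ge1$ and $s=\sqrt{N/h}$.

\subsection{Reduction to smooth disjoint graphs}
Approximate a minimizer of $W_N$ in $H^1$ by smooth maps, and translate these by independent random vectors $b_i$, uniformly distributed in $D_t$. Almost surely the translated graphs are disjoint, because a smooth planar curve has zero area. The function $y\mapsto\mathbb E(-\log|y+b_i-b_j|)$ is continuous, and it is at most $-\log|y|$ by superharmonicity. So the expected value of $W_N$ has a limit which is at most $\min W_N+Ct^2$.

It therefore suffices to prove the bound with $\min W_N$ replaced by $W_N(\vu_1,\dots,\vu_N)$, for fixed smooth $\vu_i$ whose graphs over $[0,L]$ are disjoint.

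\subsection{The test configuration}
Let $a_i=s\vu_i$, and let $\ga_i$ be its graph. Fix $R>1$, a function $f\in C^\infty(\overline\Omega)$ and a divergence-free $A\in C_c^\infty(\RR^3,\RR^3)$. Let $U_R$ be a minimizer in the definition of $\gamma_R$, extended by $x/|x|$ outside $D_R$. Set $u=e^{if}v$, where
\[
v(x,z)=\prod_{i=1}^NU_R\Bigl(\frac{x-\chi(x)a_i(z)}\ep\Bigr)\ \text{ in }T_{2r},\qquad v=U^N\ \text{ in }\Omega\setminus T_{2r}.
\]
We call $\{|x-a_i(z)|<R\ep\}$ the cores. In $T_{2r}$,
\begin{equation}\label{gradv}
|\nabla_xv|+s^{-1}|\partial_zv|\le C\sum_i\frac1{|x-a_i|+\ep}.
\end{equation}
Let $u_0$ be the circle-valued map obtained by replacing $U_R$ with $x/|x|$ in this construction. Then $j(u,A)+A$ differs from $j(u_0)$ only in the cores, and by $O(\ep)$ in $L^1$. Since $\curl j(u_0)=2\pi\sum\ga_i$,
\begin{equation}\label{flux}
h\pr{\mu(u,A),B_0}=2\pi h\R_0\sum_i\pr{\ga_i,\xi}+o(1).
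\end{equation}

\subsection{Energy estimate}
By \eqref{square}, the energy outside $T_{2r}$, including the whole magnetic energy, is
\begin{equation}\label{upout}
\mathcal I_N(\nabla f,A)-\pi LN^2\log(2r)+o(1).
\end{equation}
In $T_{2r}$ we have $\int|\nabla v|=O(r)$, so the bounded field $\nabla f-A$ contributes $o(1)$. The potential energy is bounded, so its volume factor can be ignored.

We first compute the flat energy of a slice. Each core contributes $\pi\log R+\gamma_R+o(1)$. In the rest of $D_r$ we have $|\nabla_xv|=|\nabla\sum_i\log|x-a_i||$, and Green's formula gives the contribution $\pi N^2\log r-\pi N\log(R\ep)+w(a)+o(1)$. In $D_{2r}\setminus D_r$ we have $|\nabla_xv|=N/|x|+O(s/r^2)$. Thus, uniformly in $z$,
\begin{equation}\label{upflat}
E_\ep(v(\cdot,z),D_{2r})=N(\pi\La+\gamma_R)+\pi N^2\log(2r)+w(a(z))+o(1).
\end{equation}

It remains to add $\frac12\int_{D_{2r}}(M_g(\nabla v)-|\nabla_xv|^2)\,dx$. By \eqref{metric} and \eqref{gradv}, the complement of the annuli $\{R\ep<|x-a_i|<s^2\}$ contributes $O(r\log\La)$. In the $i$-th annulus $|v|=1$, and the phase of $v$ has gradient
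\[
(p,-p\cdot a_i')+O(1/s),\qquad p=(\nabla\theta)(x-a_i).
\]
Let $\widehat M(p)=M_g(p,-p\cdot a_i')$ for $p\in\RR^2$, with $M_g$ evaluated at $(a_i(z),z)$. The annulus then contributes
\[
\pi\Bigl(\frac12\operatorname{tr}\widehat M-1\Bigr)\log\frac{s^2}{R\ep}+O(s).
\]
The cofactor matrix of $M_g$ is $g$, so $\det\widehat M=|(a_i',1)|_g^2$. By \eqref{metric}, $\widehat M$ is a multiple of the identity up to $O(s^2)$. Hence
\[
\tfrac12\operatorname{tr}\widehat M=|(a_i',1)|_g+O(s^4)=1+O(s).
\]
After integration in $z$, the correction is $\pi\La\sum_i(|\ga_i|-L)+o(1)$.

\subsection{Conclusion}
We add this correction to \eqref{upout} and to the integral of \eqref{upflat}, and find
\begin{multline*}
F_\ep(u,A)=\pi\La\sum_i|\ga_i|+\frac\pi2LN(N-1)\log\frac hN+\int_0^Lw(\vu_1,\dots,\vu_N)\,dz\\
+\gamma_RLN+\mathcal I_N(\nabla f,A)+o(1).
\end{multline*}
We have $\pr{\ga_i,\xi}=L+O(s)$, and the definition of $Q$ gives
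\[
\pi\La\bigl(|\ga_i|-\pr{\ga_i,\xi}\bigr)=\pi\La|\ga_i|\Bigl(1-\frac{\R(\ga_i)}{\R_0}\Bigr)=\pi LNQ(\vu_i)+o(1).
\]
By \eqref{split} and \eqref{flux}, the configuration $(e^{ih\phi_0}u,A+hA_0)$ has energy
\[
\mathcal E_\ep(N)+W_N(\vu_1,\dots,\vu_N)+(\gamma_R-\gamma)LN+\bigl(\mathcal I_N(\nabla f,A)-N^2C_\Omega\bigr)+o(1).
\]
The third term tends to $0$ as $R\to\infty$. By Lemma \ref{farfield} and density, the fourth can be made arbitrarily small. This proves Theorem \ref{upper}.\qed

\begin{thebibliography}{BJOS}

\bibitem[ABM]{ABM} S. Alama, L. Bronsard, and J. A. Montero, \emph{On the Ginzburg--Landau model of a superconducting ball in a uniform field}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{23} (2006), 237--267.

\bibitem[AP]{AP} R. Alicandro and M. Ponsiglione, \emph{Ginzburg--Landau functionals and renormalized energy: a revised $\Gamma$-convergence approach}, J. Funct. Anal. \textbf{266} (2014), 4890--4907.

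\bibitem[AGS]{AGS} L. Ambrosio, N. Gigli, and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem[BJOS]{BJOS} S. Baldo, R. L. Jerrard, G. Orlandi, and H. M. Soner, \emph{Vortex density models for superconductivity and superfluidity}, Comm. Math. Phys. \textbf{318} (2013), 131--171.

\bibitem[Ber]{Ber} P. Bernard, \emph{Smooth critical sub-solutions of the Hamilton--Jacobi equation}, Math. Res. Lett. \textbf{14} (2007), 503--511.

\bibitem[BBH]{BBH} F. Bethuel, H. Brezis, and F. H\'elein, \emph{Ginzburg--Landau vortices}, Birkh\"auser, 1994.

\bibitem[CJ]{CJ} A. Contreras and R. L. Jerrard, \emph{Nearly parallel vortex filaments in the 3D Ginzburg--Landau equations}, Geom. Funct. Anal. \textbf{27} (2017), 1161--1230.

\bibitem[DLS]{DLS} C. De Lellis and E. N. Spadaro, \emph{$Q$-valued functions revisited}, Mem. Amer. Math. Soc. \textbf{211} (2011), no. 991.

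\bibitem[FS]{FS} A. Fathi and A. Siconolfi, \emph{Existence of $C^1$ critical subsolutions of the Hamilton--Jacobi equation}, Invent. Math. \textbf{155} (2004), 363--388.

\bibitem[Jer]{Jer} R. L. Jerrard, \emph{Lower bounds for generalized Ginzburg--Landau functionals}, SIAM J. Math. Anal. \textbf{30} (1999), 721--746.

\bibitem[JSe]{JSe} R. L. Jerrard and C. Seis, \emph{On the vortex filament conjecture for Euler flows}, Arch. Ration. Mech. Anal. \textbf{224} (2017), 135--172.

\bibitem[JSm]{JSm} R. L. Jerrard and D. Smets, \emph{On the motion of a curve by its binormal curvature}, J. Eur. Math. Soc. \textbf{17} (2015), 1487--1515.

\bibitem[JSo]{JSo} R. L. Jerrard and H. M. Soner, \emph{The Jacobian and the Ginzburg--Landau energy}, Calc. Var. Partial Differential Equations \textbf{14} (2002), 151--191.

\bibitem[Rom1]{Rom1} C. Rom\'an, \emph{Three dimensional vortex approximation construction and $\varepsilon$-level estimates for the Ginzburg--Landau functional}, Arch. Ration. Mech. Anal. \textbf{231} (2019), 1531--1614.

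\bibitem[Rom2]{Rom2} C. Rom\'an, \emph{On the first critical field in the three dimensional Ginzburg--Landau model of superconductivity}, Comm. Math. Phys. \textbf{367} (2019), 317--349.

\bibitem[RSS1]{RSS1} C. Rom\'an, E. Sandier, and S. Serfaty, \emph{Bounded vorticity for the 3D Ginzburg--Landau model and an isoflux problem}, Proc. Lond. Math. Soc. (3) \textbf{126} (2023), 1015--1062.

\bibitem[RSS2]{RSS2} C. Rom\'an, E. Sandier, and S. Serfaty, \emph{Vortex lines interaction in the three-dimensional magnetic Ginzburg--Landau model}, arXiv:2510.14910 (2025).

\bibitem[San]{San} E. Sandier, \emph{Lower bounds for the energy of unit vector fields and applications}, J. Funct. Anal. \textbf{152} (1998), 379--403.

\bibitem[SS03]{SS03} E. Sandier and S. Serfaty, \emph{Ginzburg--Landau minimizers near the first critical field have bounded vorticity}, Calc. Var. Partial Differential Equations \textbf{17} (2003), 17--28.

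\bibitem[SS04]{SS04} E. Sandier and S. Serfaty, \emph{A product-estimate for Ginzburg--Landau and corollaries}, J. Funct. Anal. \textbf{211} (2004), 219--244.

\bibitem[SS07]{SS07} E. Sandier and S. Serfaty, \emph{Vortices in the magnetic Ginzburg--Landau model}, Birkh\"auser, 2007.

\bibitem[SS11]{SS11} E. Sandier and S. Serfaty, \emph{Improved lower bounds for Ginzburg--Landau energies via mass displacement}, Anal. PDE \textbf{4} (2011), 757--795.

\bibitem[Ser]{Ser} S. Serfaty, \emph{Mean field limits of the Gross--Pitaevskii and parabolic Ginzburg--Landau equations}, J. Amer. Math. Soc. \textbf{30} (2017), 713--768.

\end{thebibliography}
\end{document}
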